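\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\g}{\mathfrak{g}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Quark confinement on fluctuating geometries\\
from the curvature of a reduced stochastic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an area law for Wilson loops in the equilibrium states of lattice
gauge-geometry flows. The bound is uniform in the number of colors, in the
spatial topology and in the background of center vortices. It is also new on
the flat $d$-dimensional lattice, where it extends the known range
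$\beta<1/[8(d-1)]$ of the inverse 't~Hooft coupling to $\beta\le1/[3(d-1)]$ for
$SU(N)$ and to $\beta<\sqrt3/[4(d-1)]$ for $U(N)$. For $SU(3)$ in four
dimensions this means $g^2\ge6$ in place of $g^2>16$. We integrate out half of
the time-like links exactly and show that the stochastic flow of the other half
has positive Bakry--\'Emery curvature. The key input is a concavity property of
the one-link integral, which yields derivative bounds at every finite $N$. The
same estimate gives a mass gap for $SU(N)$, $N\ge3$, in four dimensions for
$\beta\le1/16$, in place of $\beta<1/48$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Wilson \cite{Wilson}, confinement of static quarks has been
identified with the decay of a loop expectation as the exponential of the
enclosed area. Its relation to the center of the gauge group was clarified by
't~Hooft \cite{tHooft}. Asselmeyer-Maluga, Marcian\`o, Pasechnik and Zappala
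\cite{AMPZ} proposed that the area law arises when stochastic quantization
\cite{PW} is applied to the gauge field and the geometry together, with changes
of topology seeding center vortices. They obtain the area dependence from a
formal Gaussian integration over the field strength. This leaves open whether
an area law can be proved on a fluctuating geometry, for which couplings, and
with what string tension.

On a fixed hypercubic lattice, with weight $\exp(N\beta\sum_p\re\Tr U_p)$,
there are rigorous results. The cluster expansion \cite{OS} and the comparison
with the center gauge theory \cite{Center} apply in four dimensions when
$\beta=O(N^{-2})$. Shen, Zhu and Zhu \cite{SZZ} applied the Bakry--\'Emery
criterion \cite{BE} to the Langevin flow and obtained a mass gap for $SU(N)$
when $\beta<1/[16(d-1)]$. Nissim \cite{Nissim} treated $U(N)$ in a smaller
range. Cao, Nissim and Sheffield \cite{CNS}, improving on their earlier work
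\cite{CNS0}, combined this criterion with a reduction due to Durhuus and
Fr\"ohlich \cite{DF}. They proved the area law for rectangular loops in $SU(N)$
and $U(N)$ when
\begin{equation}\label{old}
\beta<\frac1{8(d-1)}\,,
\end{equation}
with a decay constant that depends on $N$. Later work concerns
three-dimensional theories with a central $U(1)$ \cite{Chatterjee,Tomar} and
the mass gap for anisotropic couplings \cite{Shen}. To our knowledge
\eqref{old} is the best range available for general $N$.

Here we prove the area law for
\begin{equation}\label{new}
\beta\le\frac1{3(d-1)}\quad\text{for }SU(N)\,,\qquad
\beta<\frac{\sqrt3}{4(d-1)}\quad\text{for }U(N)\,.
\end{equation}
These ranges exceed \eqref{old} by factors of $8/3$ and $2\sqrt3$. The bound on
the string tension is explicit and independent of $N$. The flat lattice is a
special case of Theorem~\ref{thm:area}, which allows the topology of space to
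change and the gauge field to react back on the geometry. For $N=2$ special
methods exist, and we make no claim to the best range in that case.

The argument has three steps:
\begin{itemize}
\item[i)] We freeze the geometry and the space-like links. As in
Ref.~\cite{DF}, the time-like links then form independent spin systems.
\item[ii)] We integrate out one sublattice of each spin system and bound the
Hessian of the resulting action. The bound is of second order in $\beta$,
whereas the Hessian of the Wilson action is of first order. This is the new
step.
\item[iii)] We compare this Hessian with the Ricci curvature of $SU(N)$ and
deduce the decay of correlations.
\end{itemize}
Exact link integration is familiar from simulations \cite{PPR}. Curvature
criteria have been applied to other effective measures in
Refs.~\cite{BB,Nissim}.

Section~\ref{sec:loops} introduces the geometries and the loops, and
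Sect.~\ref{sec:frame} the flows. The effective action is estimated in
Sect.~\ref{sec:fast}, and the decay of correlations is derived in
Sect.~\ref{sec:decay}. The area law and the mass gap are proved in
Sect.~\ref{sec:proof} and discussed in Sect.~\ref{sec:end}.
Appendices~\ref{app:A} and \ref{app:B} contain the analysis of the one-link
integral.

\section{Wilson loops and center symmetry}\label{sec:loops}

Throughout, $G$ is $SU(N)$ or $U(N)$ with $N\ge2$. We write $|\cdot|$,
$\|\cdot\|$ and $\|\cdot\|_1$ for the Hilbert--Schmidt, operator and trace
norms.

\subsection*{Geometries and vortices}

A geometry $\g$ is a finite cell complex with a coupling $\beta_p\ge0$ and an
$N$th root of unity $z_p$ on each plaquette $p$. The couplings encode the
metric, and $z_p\ne1$ marks a thin center vortex. Each link carries an element
of $G$. Expectations $\langle\cdot\rangle_\g$ are taken with the weight
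$e^{S_\g}dU$, where $dU$ is the Haar measure and
\begin{equation}
S_\g(U)=N\sum_p\beta_p\re\Tr(z_pU_p)\,.
\end{equation}
The Wilson loop is $W_\gamma=N^{-1}\Tr U_\gamma$, with $U_\gamma$ the holonomy
along $\gamma$.

Inserting a closed vortex that bounds a volume multiplies $z_p$ by
$\prod_{e\in\partial p}z_e$, for suitable center elements $z_e$ on the links. A
change of variables shows that $\langle W_\gamma\rangle_\g$ is then multiplied
by $\prod_{e\in\gamma}z_e^{-1}$, which is the linking phase of
Ref.~\cite{tHooft}. Our task is to bound the modulus.

\subsection*{Layers and the area of a loop}

A \emph{layer} is a set of oriented links with the following property: the
boundary of each plaquette either avoids the set, or runs through exactly two
of its links, once each and in opposite directions. The graph of the layer has
these links as vertices and these plaquettes as edges. We call the layer
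\emph{$h$-admissible} if its graph is bipartite and each of its links $x$
satisfies
\begin{equation}
h_x:=\sum_{p\ni x}\beta_p\le h\,.
\end{equation}

On the hypercubic lattice, with free boundary conditions or even periods, the
time-like links between two consecutive times form such a layer, with
$h=2(d-1)\beta$. More generally, let $\Sigma$ be any closed orientable
$3$-manifold, and take the complex dual to the barycentric subdivision of a
triangulation. Its $1$-skeleton is four-valent. It is also bipartite, since
adjacent flags have opposite orientations. Hence the vertical links of
$\Sigma\times[0,1]$ form a $4\beta$-admissible layer. Pieces of this kind may be
joined by arbitrary cobordisms, so the spatial topology can change from each
layer to the next.

Consider $T$ disjoint layers such that no plaquette meets two of them, and
denote their link variables by $Q_x$. A loop \emph{threads} these layers if
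\begin{equation}\label{hol}
U_\gamma=K_0\,Q_{x_1}K_1\,Q_{x_2}\cdots Q_{x_T}K_T\,
Q_{x'_T}^\dagger\cdots Q_{x'_2}^\dagger K'_1\,Q_{x'_1}^\dagger\,.
\end{equation}
Here $x_k,x'_k$ lie in the $k$th layer, and $K_k,K'_k$ are holonomies along
arbitrary paths that avoid the $T$ layers. With $\ell_k$ the distance from
$x_k$ to $x'_k$ in the graph of the layer, we set
\begin{equation}
A(\gamma)=\sum_{k=1}^T\ell_k\,.
\end{equation}
This counts the plaquettes needed to join the two strands of $\gamma$ inside
the layers. For a flat $R\times T$ rectangle, with sides at most half the
period, $A=RT$.

\section{Theoretical framework}\label{sec:frame}

\subsection*{Gauge-geometry flow on the lattice}

At fixed geometry, the Langevin flow with generator
$\Delta+\nabla S_\g\cdot\nabla$ preserves $e^{S_\g}dU$. We allow it to be
combined with any updates of the metric, the topology and the vortices that
obey detailed balance for a probability measure
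\begin{equation}\label{joint}
P(d\g,dU)\propto P_0(d\g)\,e^{S_\g(U)}\,dU\,.
\end{equation}
The gravitational weight $P_0$ is arbitrary. This is a Euclidean lattice
counterpart of the Lorentzian flow of Ref.~\cite{AMPZ}. We shall use only that,
given $\g$, the equilibrium expectation is $\langle\cdot\rangle_\g$.

\subsection*{Ricci curvature of the space of links}

We give $SU(N)$ the metric in which the geodesic $e^{itX}Q$, with $X$ traceless
and Hermitian, has speed $|X|$. Its Ricci tensor is $N/2$ times the metric
\cite{SZZ}. The next lemma is a form of the Helffer--Sj\"ostrand argument
\cite{HS}.

\begin{lemma}\label{lem:HS}
Let $\mu\propto e^{S}dQ$ be a probability measure on a finite product of copies
of $SU(N)$, with $S$ smooth and $\|\Hess S\|\le\theta N/2$ for some $\theta<1$.
Call two factors adjacent if $\Hess S$ couples them. If the smooth functions
$f,g$ depend on sets of factors at least $r$ steps apart, then
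\begin{equation}\label{HS}
|\Cov_\mu(f,g)|\le\frac{2\,\theta^r}{N(1-\theta)}\,
\|\nabla f\|_{L^2(\mu)}\|\nabla g\|_{L^2(\mu)}\,.
\end{equation}
\end{lemma}

To prove this, solve $-(\Delta+\nabla S\cdot\nabla)u=g-\E g$, which is possible
on a compact connected manifold. Then $\Cov(f,g)=\langle\nabla f,\nabla
u\rangle$ in $L^2(\mu)$. The Bochner--Weitzenb\"ock formula gives
\[
(\mathcal A-\Hess S)\nabla u=\nabla g\,,\qquad
\mathcal A=\nabla^*\nabla+N/2\,,
\]
where $\nabla^*$ is the adjoint of the Levi-Civita connection in $L^2(\mu)$.
Since $\mathcal A\ge N/2$, we have
$\nabla u=\sum_{j\ge0}\mathcal A^{-1}(\Hess S\,\mathcal A^{-1})^j\nabla g$, and
the $j$th operator has norm at most $2\theta^j/N$. The splitting of the tangent
bundle into factors is parallel, so $\mathcal A^{-1}$ preserves it. The terms
with $j<r$ are therefore orthogonal to $\nabla f$, and summing the others gives
\eqref{HS}. By the Cauchy--Schwarz inequality, the bound extends to complex
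matrix-valued $f,g$, with the covariances and the squared gradients summed over
entries.

\section{Effective action induced by one link}\label{sec:fast}

Given all the other links, a link $Q$ with $\sum_p\beta_p=h$ has a density
proportional to $e^{2\re\Tr Q^\dagger B}$, where
\begin{equation}
B=b\sum_pw_pV_p\,,\qquad b=Nh/2\,,\qquad w_p=\beta_p/h\,.
\end{equation}
The staples $V_p\in G$ include the factors $z_p$. We denote the mean of $Q$ by
$\bar Q$, and the one-link integral by
\begin{equation}
Z_G(B)=\int_Ge^{2\re\Tr Q^\dagger B}\,dQ\,.
\end{equation}
Our estimates are expressed through the function
\begin{equation}\label{kappa}
\kappa(h)=\begin{cases}
1-\sqrt{1-h^2}\,,&G=U(N),\quad 0<h<\sqrt3/2\,,\\
1-\sqrt{1-h^2}+\frac34h^3\,,&G=SU(N),\ N\ge3,\quad 0<h\le2/3\,,\\
h^2\,,&G=SU(2),\quad 0<h\le2/3\,.
\end{cases}
\end{equation}
From now on $h$ lies in these ranges. There $\kappa<1/2$, and $\kappa(h)/h$ is
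increasing and smaller than one.

\begin{proposition}\label{prop}
Let $B(t)=b\sum_pw_pe^{itX_p}V_p$, with $X_p$ traceless and Hermitian, and put
$|X|_w^2=\sum_pw_p|X_p|^2$. At $t=0$,
\begin{equation}\label{three}
\Big|\frac{d^2}{dt^2}\ln Z_G\Big|\le N\kappa\,|X|_w^2\,,\qquad
\|\bar Q\|\le\frac\kappa h\,,\qquad
\Var(2\re\Tr Q^\dagger\dot B)\le2N\kappa\,|X|_w^2\,.
\end{equation}
\end{proposition}

In the proof we normalize $|X|_w=1$, so that $\|\ddot B\|_1\le b$. We have
\begin{equation}\label{split}
(\ln Z_G)''=\Var(2\re\Tr Q^\dagger\dot B)+2\re\Tr\bar Q^\dagger\ddot B\,.
\end{equation}
If $\|\bar Q\|\le\kappa/h$, the last term has modulus at most $N\kappa$. It is
therefore enough to prove
\begin{equation}\label{enough}
(\ln Z_G)''\le N\kappa\,,\qquad h\|\bar Q\|\le\kappa\,.
\end{equation}

\subsection*{Concavity of the one-link integral}

For a partition $\lambda$, let $s_\lambda$ be the Schur function, $H_\lambda$
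the product of the hook lengths, and $(n)_\lambda=\prod_{(i,j)\in\lambda}
(n+j-i)$. For an $N\times N$ matrix $Y$ and an integer $n\ge N$, define
\begin{equation}\label{Psi}
\Psi_n(Y)=\sum_\lambda\frac{s_\lambda(Y)}{H_\lambda\,(n)_\lambda}\,,
\end{equation}
where $\lambda$ has at most $N$ rows. We recall that
$e^{\Tr Y}=\sum_\lambda s_\lambda(Y)/H_\lambda$ and
$s_\lambda(1^N)=(N)_\lambda/H_\lambda$. Schur orthogonality then gives the
standard formula $Z_{U(N)}(B)=\Psi_N(BB^\dagger)$ \cite{Char}. The logarithm of
this integral is convex in $B$. What we need is that it is \emph{concave} in
$BB^\dagger$.

\begin{lemma}\label{lem:conc}
For $n\ge N\ge1$, the function $\ln\Psi_n$ is concave on the matrices $Y\ge0$.
If $0\le Y\le b^2$ and $2b<n$, its gradient $\Gamma_n$ commutes with $Y$ and
obeys
\begin{equation}\label{vpm}
v_n^-\le\Gamma_n\le v_n^+\,,\qquad v_n^\pm=\frac2{n+\sqrt{n^2\mp4b^2}}\,.
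\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:A}. For $n=N$ the condition reads $h<1$, so
it holds up to the large-$N$ transition of the one-link model \cite{GWW}. We
abbreviate
\begin{equation}\label{a}
a=1-\sqrt{1-h^2}\,,\qquad\text{so that}\qquad 2b^2v_N^+=Na\,.
\end{equation}

\subsection*{Motion of the staples}

Let $\Omega$ and $\Omega'$ be the block columns with entries $\sqrt{w_p}\,V_p$
and $\sqrt{w_p}\,1$. Both are isometries. With $\X=\bigoplus_pX_p$ and
$\Pi=\Omega\Omega^\dagger$, we have $|\X\Omega|=|\X\Omega'|=1$ and
\begin{equation}\label{Omega}
B(t)=b\,\Omega'^\dagger e^{it\X}\Omega\,,\qquad
Y(t):=BB^\dagger=b^2\,\Omega'^\dagger e^{it\X}\Pi e^{-it\X}\Omega'\,.
\end{equation}
Every matrix $J\ge0$ satisfies
$|[\X,J]|^2=2|\X J|^2-2|J^{1/2}\X J^{1/2}|^2\le2|\X J|^2$. We apply this to
$\Pi$ and to $\Omega'\Gamma\Omega'^\dagger$, where $0\le\Gamma\le v$. At $t=0$
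this gives
\begin{equation}\label{Ydd}
\Tr\Gamma\ddot Y=b^2\Tr\big([\X,\Omega'\Gamma\Omega'^\dagger]\,[\X,\Pi]\big)
\le2b^2v\,.
\end{equation}
By concavity, the term quadratic in $\dot Y$ in the second derivative of
$\ln\Psi_n(Y(t))$ is non-positive. Hence, for all $n\ge N$,
\begin{equation}\label{Fdd}
(\ln\Psi_n)''\le\Tr\Gamma_n\ddot Y\le2b^2v_n^+\le Na\,.
\end{equation}
For $U(N)$ we also have $\bar Q=\Gamma_NB$, so that
$h\|\bar Q\|\le hbv_N^+=a$. This proves \eqref{enough} for $U(N)$.

For $SU(2)$, the matrix $B$ is a real multiple of a group element. Therefore
$Z_G=\psi(2\Tr Y)$, where $\psi(y)=\sum_ky^k/[k!(k+1)!]$ is the function
$\Psi_2$ of a scalar argument. By Lemma~\ref{lem:conc}, $\ln\psi$ is concave,
so $0\le(\ln\psi)'\le1/2$. The previous argument applies with $v=1$ and $b=h$,
and gives \eqref{enough}.

For $SU(N)$ with $N\ge3$, the integral has further terms that contain powers of
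$\det B$. In Appendix~\ref{app:B} we show that they are covered by the term
$\frac34h^3$ in \eqref{kappa}. This completes the proof of
Proposition~\ref{prop}.

\section{Decay of correlations from the reduced flow}\label{sec:decay}

We fix an $h$-admissible layer and condition on all links outside it. For two
of its links $x,x'$ at distance $\ell$, we consider the linear map
\begin{equation}
\mathcal T(K)=\E\big[Q_xKQ_{x'}^\dagger\big]
\end{equation}
on matrices with the Hilbert--Schmidt norm. Clearly $\|\mathcal T\|\le1$. If
$x\ne x'$, we can integrate over $Q_x$ first, and \eqref{three} gives
\begin{equation}\label{short}
\|\mathcal T\|\le m:=\kappa/h<1\,.
\end{equation}

To treat large $\ell$, call the links in the bipartite class of $x$
\emph{slow} and the others \emph{fast}. For $G=U(N)$ we follow Ref.~\cite{CNS}
and write each slow link as a Haar phase times a Haar element of $SU(N)$. We
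condition on the phases as well, and average over them at the end. In both
cases the slow variables now lie in $SU(N)$.

Given the slow links, the fast links are independent. The slow links therefore
have the weight $e^{S_{\rm eff}}$, with
\begin{equation}
S_{\rm eff}=\sum_{e\ {\rm fast}}\ln Z_G(B_e)\,.
\end{equation}
Along a geodesic $Q_s\to e^{itX_s}Q_s$ of the slow links, each staple moves as
in Proposition~\ref{prop}. Its generator $X_p$ is conjugate to $X_{s(p)}$,
where $s(p)$ is the slow link of $p$. Since $\kappa(h)/h$ is increasing,
\begin{equation}\label{Hess}
|\Hess S_{\rm eff}(X,X)|\le
N\sum_{e\ {\rm fast}}\frac{\kappa(h_e)}{h_e}\sum_{p\ni e}\beta_p|X_{s(p)}|^2
\le N\kappa(h)\sum_{s\ {\rm slow}}|X_s|^2\,.
\end{equation}
The reduced flow, generated by $\Delta+\nabla S_{\rm eff}\cdot\nabla$, thus has
Bakry--\'Emery curvature at least $N(\frac12-\kappa)>0$. Lemma~\ref{lem:HS}
applies with $\theta=2\kappa$, and one step covers a distance of at most two in
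the layer.

Take $|K|=|K'|=1$, and set $f=Q_xK$ and $g=\E[K'Q_{x'}\,|\,\text{slow links}]$.
Then $\Tr K'^\dagger\mathcal T(K)=\E\Tr g^\dagger f$. Multiplying all links of
the layer by $e^{2\pi i/N}$ preserves the measure. Hence $\E f=0$, and
$\E\Tr g^\dagger f$ is a covariance. This is where center symmetry enters. The
quadratic Casimir gives $|\nabla f|^2=N-1/N\le N$.

If $x'$ is slow, then likewise $|\nabla g|^2\le N$, and we can take $r=\ell/2$.
If $x'$ is fast, $g$ depends only on its neighbors, and we can take
$r=(\ell-1)/2$. In this case let $\varphi$ be the real or imaginary part of an
entry of $K'Q_{x'}$. The derivative of its conditional mean in a unit direction
is the conditional covariance of $\varphi$ with $2\re\Tr Q_{x'}^\dagger\dot B$.
By \eqref{three}, its square is at most $2N\kappa\Var\varphi$. These variances
add up to at most $|K'|^2=1$, so $|\nabla g|^2\le2N\kappa$.

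In both cases \eqref{HS} yields
\begin{equation}\label{long}
\|\mathcal T\|\le C\,e^{-\sigma_0\ell}\,,\qquad
C=\frac2{1-2\kappa}\,,\qquad\sigma_0=\frac12\ln\frac1{2\kappa}\,.
\end{equation}
For $\ell\ge1$, take the geometric mean of \eqref{long} and \eqref{short} with
weights $\alpha$ and $1-\alpha$, chosen so that $C^\alpha m^{1-\alpha}=1$. This
gives
\begin{equation}\label{pure}
\|\mathcal T\|\le e^{-\sigma\ell}\,,\qquad
\sigma=\sigma_0\,\frac{\ln(1/m)}{\ln(C/m)}>0\,,
\end{equation}
which also holds for $\ell=0$.

\section{Proof of confinement}\label{sec:proof}

\subsection*{Area law}

\begin{theorem}\label{thm:area}
Let $0<h\le2/3$ for $G=SU(N)$, or $0<h<\sqrt3/2$ for $G=U(N)$. In any geometry
$\g$, a loop $\gamma$ that threads $T$ layers, all $h$-admissible, satisfies
\begin{equation}\label{area}
|\langle W_\gamma\rangle_\g|\le
\min\big\{e^{-\sigma A(\gamma)},\ C^Te^{-\sigma_0A(\gamma)}\big\}\,.
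\end{equation}
The constants are given by \eqref{kappa} and \eqref{short}, \eqref{long},
\eqref{pure}, and are the same for all $N\ge3$. If such a loop $\gamma(\g)$ is
assigned measurably to each geometry, then in the equilibrium state
\eqref{joint}
\begin{equation}\label{annealed}
|\langle W_\gamma\rangle|\le\big\langle e^{-\sigma A(\gamma)}\big\rangle\,.
\end{equation}
\end{theorem}

Indeed, condition on all links outside the $T$ layers. The layers become
independent, and by \eqref{hol} the conditional mean of $U_\gamma$ is
\[
K_0\,\mathcal T_1\big(K_1\,\mathcal T_2(\cdots\mathcal T_T(K_T)\cdots)\,K'_1\big)\,.
\]
Unitary factors preserve the Hilbert--Schmidt norm, and $|K_0|=|K_T|=\sqrt N$.
The conditional mean of $W_\gamma$ is therefore at most
$\prod_k\|\mathcal T_k\|$ in modulus. Now \eqref{long} and \eqref{pure} give
\eqref{area}, and averaging over $\g$ gives \eqref{annealed}.

The average in \eqref{annealed} includes the full back-reaction of the gauge
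field on the geometry. No condition was placed on the couplings outside the
layers. If a change of topology puts $x_k$ and $x'_k$ in different components,
then $\ell_k=\infty$ and the expectation vanishes.

Setting $h=2(d-1)\beta$ gives \eqref{new}, uniformly in the volume. The static
potential then obeys $V(R)\ge\sigma_0R-\ln C$. For $SU(N)$ with $N\ge3$ we find
$\sigma_0>1.2$ at the endpoint $h=1/4$ of \eqref{old}, and $\sigma_0>0.02$ at
$h=2/3$. As $\beta\to0$, both $\sigma$ and $\sigma_0$ are asymptotic to
$\ln(1/\beta)$, the leading term of the strong-coupling string tension
\cite{Wilson}.

For $SU(3)$ in four dimensions, the conventional coupling is
$\beta_W=6/g^2=9\beta$. The range is now $\beta_W\le1$, whereas \eqref{old}
gives $\beta_W<3/8$. It also extends past the self-dual value
$\frac23\ln(1+\sqrt3)\simeq0.67$, at which the $\mathbb Z_3$ gauge theory is
expected to lose its area law \cite{DS}.

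\subsection*{Mass gap}

The same estimate applies to the full gauge field. We measure distances between
links in the graph in which two links are neighbors when they share a
plaquette.

\begin{theorem}\label{thm:gap}
Let $G=SU(N)$ with $N\ge3$, on the lattice $(\mathbb Z/L\mathbb Z)^4$ with
$L\ge4$ even. Let $0<\beta\le1/16$ and $\kappa=\kappa(6\beta)$, so that
$8\kappa<0.91$. Smooth local observables $f,g$ whose supports are at distance
$\ell\ge2$ satisfy
\begin{equation}
|\Cov(f,g)|\le C_fC_g\,(8\kappa)^{\ell/2}\,,
\end{equation}
where $C_f,C_g$ do not depend on $L$ or on the positions of the supports.
\end{theorem}

For the proof, declare the link from the site $(n_1,\dots,n_4)$ in direction
$\mu$ to be fast if, modulo two,
\begin{align*}
&n_2+1\equiv n_3\equiv n_4\quad(\mu=1)\,,&
&n_3+1\equiv n_1\equiv n_4\quad(\mu=2)\,,\\
&n_1+1\equiv n_2\equiv n_4\quad(\mu=3)\,,&
&n_1\equiv n_2\equiv n_3\quad(\mu=4)\,.
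\end{align*}
A $12$-plaquette has one fast link, in direction $1$ if $n_3\equiv n_4$ and in
direction $2$ otherwise. A $14$-plaquette has one, in direction $4$ if
$n_2\equiv n_3$ and in direction $1$ otherwise. By cyclic symmetry, every
plaquette has exactly one fast link.

We integrate out these links. Along a geodesic of the others, a staple moves as
$e^{itX_1}e^{itX_2}e^{itX_3}V$, where $|X_j|$ are the speeds of its three
links. Put $X=X_1+X_2+X_3$. The first two derivatives of the staple are $iXV$
and $-(X^2+J)V$, with $J=\frac12[X_1-X_3,\,X_1+2X_2+X_3]$. By \eqref{three} and
\eqref{split},
\[
|(\ln Z_G)''|\le N\kappa\sum_pw_p\big(|X_p|^2+\|J_p\|_1\big)\,.
\]
For each staple,
\[
|X|^2+\|J\|_1\le|X_1+X_2+X_3|^2+2|X_1-X_3|^2+\tfrac18|X_1+2X_2+X_3|^2
\le4\sum_j|X_j|^2\,.
\]
The last step holds because $(1,0,-1)$ is orthogonal to $(1,1,1)$ and
$(1,2,1)$, and $3+6/8<4$. Since $w_p=1/6$ and each link lies in six plaquettes,
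$\|\Hess S_{\rm eff}\|\le4N\kappa$.

The fast links are conditionally independent, so $\Cov(f,g)$ equals the
covariance of the conditional means of $f$ and $g$. These are smooth local
functions with supports at distance at least $\ell-2$. Lemma~\ref{lem:HS}, with
$\theta=8\kappa$ and $r\ge\ell/2-1$, completes the proof.

\section{Conclusions and outlook}\label{sec:end}

We have established three results:
\begin{itemize}
\item[i)] The area law anticipated in Ref.~\cite{AMPZ} holds at equilibrium for
lattice gauge-geometry flows with admissible layers, for any gravitational
weight and any vortex background.
\item[ii)] On the flat lattice it holds in the enlarged range \eqref{new}, with
a lower bound on the string tension that is uniform in $N$.
\item[iii)] In four dimensions the mass gap holds for $N\ge3$ in three times
the range of Ref.~\cite{SZZ}.
\end{itemize}
In this regime changes of topology are compatible with confinement but are not
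needed for it. The proof uses only center symmetry and the curvature of the
gauge group.

These are strong-coupling results for static quarks. They do not reach the
continuum limit, and they do not test the estimate of $\Lambda_{\rm QCD}$ in
Ref.~\cite{AMPZ}. The constants in \eqref{new} mark the reach of our estimates
and are not expected to be transition points. It remains open to remove the
bipartiteness assumption, and to close the gap between $SU(N)$ and $U(N)$ by a
finer treatment of the determinant terms.

\appendix

\section{The one-link integral as a log-concave marginal}\label{app:A}

We prove Lemma~\ref{lem:conc} by means of the chiral random matrix
representation of the one-link integral \cite{SV}, which we first derive in the
form needed. For $M\ge N$ let
\begin{equation}\label{RMT}
\Psi^{(M)}(Y)={\rm const}\int_{\Lambda>0}
\det(Y\otimes1+1\otimes\Lambda)\,(\det\Lambda)^{n-N}e^{-\Tr\Lambda/M}\,d\Lambda\,,
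\end{equation}
where $\Lambda$ is an $M\times M$ Hermitian matrix and $\Psi^{(M)}(0)=1$. By
the dual Cauchy identity,
$\Psi^{(M)}(Y)=\sum_\lambda s_\lambda(Y)\,\E\,s_{\lambda'}(\Lambda^{-1})$. Here
$\lambda'$ is the conjugate partition, and the average has the weight
$(\det\Lambda)^ne^{-\Tr\Lambda/M}$. The classical Wishart moment formula
\cite{FK} states that, for $\mu_1\le n$,
\[
\E\,s_\mu(\Lambda^{-1})=M^{-|\mu|}s_\mu(1^M)\prod_{i=1}^M
\frac{(n+i-1-\mu_i)!}{(n+i-1)!}\,.
\]
For $\mu=\lambda'$ the product equals $1/(n)_\lambda$. Thus $\Psi^{(M)}$ is the
series \eqref{Psi} with each term multiplied by
$\prod_{(i,j)\in\lambda}[1-(j-i)/M]$. This factor lies in $[0,2^{|\lambda|}]$
and tends to one. Hence $\Psi^{(M)}\to\Psi_n$ locally uniformly for complex
$Y$, together with all derivatives.

The logarithm of the determinant is concave on positive matrices, so the
integrand of \eqref{RMT} is jointly log-concave in $(Y,\Lambda)$. By
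Pr\'ekopa's theorem \cite{Prekopa}, a marginal of a log-concave function is
log-concave. Therefore $\ln\Psi^{(M)}$ is concave, and so is its limit
$\ln\Psi_n$.

By unitary invariance the gradient is diagonal in any eigenbasis of $Y$. Let
$y_j\in(0,b^2]$ be the eigenvalues of $Y$. In \eqref{RMT}, the eigenvalues
$u_k>0$ of $\Lambda$ have the probability density
\[
\rho\propto\prod_{k<l}(u_k-u_l)^2\prod_k\Big[u_k^{n-N}e^{-u_k/M}
\prod_j(y_j+u_k)\Big]\,.
\]
Fix $i$, and put $r_k=1/(y_i+u_k)$. With averages now taken in $\rho$,
\[
v:=\partial_{y_i}\ln\Psi^{(M)}=\E\sum_kr_k\,,\qquad
q:=\frac{\partial_{y_i}^2\Psi^{(M)}}{\Psi^{(M)}}=\E\sum_{k\ne l}r_kr_l\,.
\]
Concavity gives $0\le q\le v^2$. For $c\ge0$ consider
$I(c)=\sum_k\int\partial_{u_k}[(c+u_k)r_k\rho]\,du$. Only the boundary $u_k=0$
contributes, so $I(c)\le0$ and $I(0)=0$. We can also expand the derivative,
using $(c+u_k)r_k=1+(c-y_i)r_k$ and $r_k-r_l=-(u_k-u_l)r_kr_l$. This gives
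\begin{equation}
I(c)=\E\sum_kr_k\Big[1+\sum_{j\ne i}\frac{c+u_k}{y_j+u_k}
+(n-N)\frac{c+u_k}{u_k}\Big]-1-(c-y_i)\Big(q+\frac vM\Big)\,.
\end{equation}
The square bracket is at least $n$ for $c=b^2$, and at most $n$ for $c=0$. It
follows that $|nv-1|\le b^2(v^2+v/M)$. Letting $M\to\infty$, we find that
$v_i=\partial_{y_i}\ln\Psi_n\ge0$ satisfies
\begin{equation}
|nv_i-1|\le b^2v_i^2
\end{equation}
on the cube $[0,b^2]^N$. One of these two inequalities gives $v_i\ge v_n^-$.
The other excludes the open interval between the two roots of $b^2v^2-nv+1$,
the smaller of which is $v_n^+$. Since the cube is connected and
$v_i(0)=1/n\le v_n^+$, we have $v_i\le v_n^+$ throughout.

\section{Determinant terms for $SU(N)$}\label{app:B}

We prove \eqref{enough} for $SU(N)$ with $N\ge3$ and $h\le2/3$. On $SU(N)$,
Schur orthogonality also pairs $\lambda$ with $\lambda+(\nu^N)$. Since
$H_{\lambda+(\nu^N)}\,s_\lambda(1^N)=(N)_{(\nu^N)}(N+\nu)_\lambda$, we recover
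the known expansion \cite{Char} in the form
\begin{equation}\label{sectors}
Z_{SU(N)}=\sum_{\nu\ge0}c_\nu e^{F_\nu}\,,\qquad
F_\nu=\ln\Psi_{N+\nu}(Y)\,,\qquad c_0=1\,,\qquad
c_\nu=2\epsilon_\nu\re D^\nu\quad(\nu\ge1)\,,
\end{equation}
where
\[
D=\det(B/b)\,,\qquad|D|\le1\,,\qquad
\epsilon_\nu=b^{N\nu}\prod_{j=0}^{N-1}\frac{j!}{(j+\nu)!}\,.
\]
At $t=0$ we put $q_\nu=e^{F_\nu-F_0}$ and $\delta_\nu=\dot F_\nu-\dot F_0$.
Comparing the terms of \eqref{Psi} shows that $0<q_\nu\le1$.

\subsection*{Four estimates}

First,
\begin{equation}\label{B1}
|\ddot F_\nu|\le Na\,.
\end{equation}
The upper bound is \eqref{Fdd}. For the lower bound, note that
$F_\nu=\ln Z_{U(N+\nu)}(B\oplus0)$ is convex in $B$. Hence
$\ddot F_\nu\ge2\re\Tr B^\dagger\Gamma_{N+\nu}\ddot B\ge-2b^2v_N^+$.

Second,
\begin{equation}\label{B2}
|\delta_\nu|\le\sqrt N\,b^2\,(v_N^+-v_{N+\nu}^-)\,.
\end{equation}
To see this, let $\Gamma=\Gamma_{N+\nu}-\Gamma_N$ and
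$J=\Omega'\Gamma\Omega'^\dagger$. By \eqref{Omega},
$|\delta_\nu|=b^2|\Tr\X[\Pi,J]|\le2b^2|(1-\Pi)J\Pi|$. Since $\Gamma$ commutes
with $\hat Y=Y/b^2$,
\[
|(1-\Pi)J\Pi|^2=\Tr\Gamma^2\hat Y(1-\hat Y)\le N\|\Gamma\|^2/4\,.
\]
Finally, \eqref{vpm} gives $\|\Gamma\|\le v_N^+-v_{N+\nu}^-$.

Third, for real $\delta$ and at $t=0$,
\begin{equation}\label{B3}
|(e^{\delta t}D^\nu)''|\le\nu+\delta^2\,.
\end{equation}
Let $\omega,\omega'$ be the exterior products of the columns of
$\Omega,\Omega'$, and let $\hat X$ be the derivation induced by $\X$ on
exterior and tensor powers. Then
$D^\nu=\langle\omega'^{\otimes\nu},e^{it\hat X}\omega^{\otimes\nu}\rangle$. We
have $\langle\omega,\hat X\omega\rangle=\sum_pw_p\Tr X_p=0$, and therefore
$|\hat X\omega|=|(1-\Pi)\X\Omega|\le1$. It follows that
$|(\delta\pm i\hat X)\omega^{\otimes\nu}|^2\le\delta^2+\nu$, and likewise for
$\omega'$. The Cauchy--Schwarz inequality gives \eqref{B3}.

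Fourth,
\begin{equation}\label{B4}
-\re D\le\cos^N(\pi/N)\,.
\end{equation}
We use the known bound $\re(e^{\pm i\pi/N}\Tr V)\le N\cos(\pi/N)$ on $SU(N)$
\cite{Kaiser}. It follows by maximizing $\sum_j\cos\vartheta_j$ subject to
$\sum_j\vartheta_j\equiv\pi$ modulo $2\pi$. At a maximum all $\sin\vartheta_j$
agree. Then either all angles equal one odd multiple of $\pi/N$, or two cosines
cancel and the sum is at most $N-2\le N\cos(\pi/N)$.

Now write $B/b=e^{i\phi/N}U_1\,{\rm diag}(s_j)\,U_2$, with $U_1,U_2\in SU(N)$,
$s_j\ge0$ and $|\phi|\le\pi$. Put $\chi=\pi-|\phi|$. Since $B/b$ is a convex
combination of elements of $SU(N)$, the mean $\bar s$ of the $s_j$ obeys
$\bar s\cos(\chi/N)\le\cos(\pi/N)$. If $\re D<0$, then $\chi<\pi/2$ and
\[
-\re D=\cos\chi\prod_js_j\le\cos^N(\chi/N)\,\bar s^N\,,
\]
by the concavity of $\ln\cos$ and the inequality of arithmetic and geometric
means. This proves \eqref{B4}.

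\subsection*{Summation of the series}

Define
\begin{equation}
\xi=\frac2N\sum_{\nu\ge1}\epsilon_\nu(\nu+\delta_\nu^2)\,,\qquad
\zeta=2\epsilon_1\cos^N\frac\pi N+2\sum_{\nu\ge2}\epsilon_\nu\,.
\end{equation}
By \eqref{B4}, the negative coefficients $c_\nu$ have total modulus at most
$\zeta$. We verify below that
\begin{equation}\label{budget}
a+\xi+\zeta(\kappa+a)\le\kappa\,.
\end{equation}

Let $\tilde Z(t)=Z_{SU(N)}(B(t))\,e^{-F_0(0)-t\dot F_0(0)}$, so that
$(\ln Z_{SU(N)})''\le\tilde Z''/\tilde Z$. By \eqref{B1},
$0\le N\kappa-\ddot F_\nu\le N(\kappa+a)$. With \eqref{B3} we obtain, at $t=0$,
\begin{align*}
\tilde Z''-N\kappa\tilde Z&=\ddot F_0-N\kappa+\sum_{\nu\ge1}q_\nu
\big[(c_\nu e^{\delta_\nu t})''-c_\nu(N\kappa-\ddot F_\nu)\big]\\
&\le N\big[a-\kappa+\xi+\zeta(\kappa+a)\big]\le0\,.
\end{align*}
This is the first inequality in \eqref{enough}.

For the second, we differentiate \eqref{sectors} with respect to $B$. The
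adjugate of $B$ has norm at most $b^{N-1}$, so
\[
\Big\|\bar Q\sum_\nu c_\nu q_\nu-\sum_\nu c_\nu q_\nu\Gamma_{N+\nu}B\Big\|
\le\frac1b\sum_{\nu\ge1}\nu\epsilon_\nu\le\frac\xi h\,.
\]
Let $c_+\ge1$ be the sum of the positive $c_\nu q_\nu$. We have
$0\le\Gamma_{N+\nu}\le v_N^+$, and $\zeta<1$ by \eqref{budget}. Hence
$\|\sum_\nu c_\nu q_\nu\Gamma_{N+\nu}\|\le c_+v_N^+$, and
\[
h\|\bar Q\|\le\frac{c_+a+\xi}{c_+-\zeta}\le\frac{a+\xi}{1-\zeta}\le\kappa\,.
\]

\subsection*{The constants}

It remains to check \eqref{budget}, that is,
$\xi+\zeta(\kappa+a)\le\frac34h^3$. The quantities $\epsilon_\nu/h^3$,
$\kappa+a$ and the right side of \eqref{B2} are non-decreasing in $h$. It is
therefore enough to treat $h=2/3$, where $b=N/3$, $\kappa+a<0.732$ and
$\frac34h^3=2/9$.

The number $\epsilon_1=(N/3)^N/N!$ decreases with $N$, so $\epsilon_1\le1/6$.
Moreover $\epsilon_{\nu+1}/\epsilon_\nu=\epsilon_1/\binom{N+\nu}\nu\le1/24$.
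Stirling's bound gives $\epsilon_1\le e^{-\eta N}/\sqrt{2\pi N}$, with
$\eta=\ln3-1$. Maximizing over $N$,
\[
N^2\epsilon_1\le(2\pi)^{-1/2}\big(3/(2e\eta)\big)^{3/2}<5.3\,.
\]
Next, $b^2v_N^+=N(3-\sqrt5)/6$. Since $N+1\le4N/3$, we also have
$b^2v_{N+1}^-\ge N(\sqrt5-2)/3$. Then \eqref{B2} gives
$\delta_1^2\le0.0024N^3$, and $\delta_\nu^2\le0.0163N^3$ for all $\nu$. Thus
\[
\xi\le\frac19\Big(\frac{24}{23}\Big)^2
+10.6\,\Big(0.0024+\frac{0.0163}{23}\Big)<0.154\,.
\]

For $N=3,4,5,6$, the quantity $2\epsilon_1\cos^N(\pi/N)$ is at most $0.042$,
$0.066$, $0.075$ and $0.075$, respectively. For $N\ge7$ it is bounded by
$\sqrt{2/(\pi N)}\,e^{-\eta N-\pi^2/(2N)}$, which decreases in this range and
is below $0.075$ at $N=7$. Hence $\zeta\le0.075+1/69<0.09$. Altogether
\[
\xi+\zeta(\kappa+a)<0.154+0.09\times0.732<0.22<\tfrac29\,,
\]
which proves \eqref{budget}.

\end{document}
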